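\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mac}{\mathfrak{m}}
\newcommand{\Am}{\mathcal{A}_{\mac}}
\newcommand{\Mm}{\mathcal{M}_{\mac}}
\newcommand{\nul}{\mathsf{n}}
\newcommand{\kt}{\mathsf{t}}
\newcommand{\kf}{\mathsf{f}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\key}{\mathsf{k}}
\newcommand{\op}{\mathrm{open}}

\begin{document}

\title{\textbf{On the undecidability of interpolation for finite-valued logics and finite algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides, from the truth-tables of a finite-valued propositional logic, whether the logic has Craig interpolation. The problem is $\Pi^0_1$-complete, even for matrices with 30 values, one of them designated, and a classical conjunction. We obtain this from an algebraic result: deductive interpolation is $\Pi^0_1$-complete for the quasivarieties generated by a 29-element algebra. The values of our algebras are snapshots, as in the six-valued logics of evidence and truth of Coniglio and Rodrigues. One coordinate records reliability, and the operations propagate it. A single rule produces reliable outputs from unreliable inputs, and this rule obstructs interpolation exactly when a given counter machine halts. The construction also shows that it is undecidable whether two finite algebras have the same algebraic sets. Finally, we show that interpolation becomes decidable, in $\Pi^p_2$, once a classical disjunction is present.
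\end{abstract}

\section*{Introduction}

A finite logical matrix $\mathcal M$ is a finite algebra of finite signature with a set of designated values. We write $\varphi\vdash_{\mathcal M}\psi$ if every valuation that designates $\varphi$ also designates $\psi$. The logic of $\mathcal M$ has \emph{Craig interpolation} if, whenever $\varphi\vdash_{\mathcal M}\psi$, there is a formula $\theta$, all of whose variables are common to $\varphi$ and $\psi$, such that
\begin{equation}
\varphi\vdash_{\mathcal M}\theta \quad\text{and}\quad \theta\vdash_{\mathcal M}\psi .
\end{equation}
For a finite algebra $\mathcal A$, a set of equations $\Sigma$ and an equation $\varepsilon$, we write $\Sigma\models_{\mathcal A}\varepsilon$ if every assignment in $\mathcal A$ that satisfies $\Sigma$ satisfies $\varepsilon$. This is the equational consequence of the quasivariety generated by $\mathcal A$. We say that $\mathcal A$ has \emph{deductive interpolation} if, whenever $\Sigma\models_{\mathcal A}\varepsilon$, there is a set of equations $\Pi$ in the variables common to $\Sigma$ and $\varepsilon$ such that
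\begin{equation}
\Sigma\models_{\mathcal A}\Pi \quad\text{and}\quad \Pi\models_{\mathcal A}\varepsilon
\end{equation}
(see \cite{CP,MMT}). Can these properties be recognized from the tables?

The answer is positive in several important classes. Maksimova \cite{Mak} determined the superintuitionistic logics with interpolation by means of the amalgamation property. Baaz and Loli\'c \cite{BL} proved that interpolation is decidable for finite-valued lattice-based logics. Fussner and Metcalfe \cite{FM} proved that amalgamation is decidable for finitely generated congruence-distributive varieties whose finitely subdirectly irreducible members are closed under subalgebras. On the negative side, Chagrov \cite{Cha} showed that interpolation is undecidable for extensions of provability logic, but there the input is a set of axioms. For finite matrices many metalogical questions are decidable, among them algebraizability \cite{Mor} and the equality of two logics. The latter becomes undecidable when the tables are allowed to be non-deterministic \cite{CFM}. As far as we know, the interpolation problem for arbitrary finite matrices, and for arbitrary finite algebras, has remained open. We show that both are undecidable, with deterministic tables and a fixed number of values.

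Our construction resembles the semantics given by Coniglio and Rodrigues \cite{CR} for the logic of evidence and truth $LET_K^+$. Its values are tuples, called \emph{snapshots}, whose last coordinate says whether the information in the other coordinates is reliable. Rules of propagation make this coordinate a function of the inputs, and connectives that read the coordinates make identity of values expressible. Our algebras have analogues of the first two features, and we borrow the third, along with the term snapshot. The simulation of machines in powers of a finite algebra goes back to McKenzie \cite{McK}. The use of counter machines on tuples that are constant except at one place is due to Mar\'oti \cite{Mar}.

Section~\ref{sec.grades} explains the construction informally. Section~\ref{sec.machines} contains what we need about counter machines. In Section~\ref{sec.algebra} we associate an algebra $\Am$ with each machine $\mac$, and in Section~\ref{sec.interp} we prove that $\Am$ has deductive interpolation if and only if $\mac$ does not halt. Section~\ref{sec.logic} transfers this to logical matrices and shows that a disjunction restores decidability.

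\section{Three grades instead of two}\label{sec.grades}

A snapshot of $LET_K^+$ is either reliable or not. Our algebras have one more value, $\nul$, which carries no information and absorbs every operation, as in Bochvar's tables. So there are three \emph{grades}:
\begin{enumerate}
\item[(i)] grade $1$: reliable information;
\item[(ii)] grade $0$: unreliable information;
\item[(iii)] grade $-1$: no information.
\end{enumerate}
Most operations return the least grade of their arguments. This corresponds to da Costa's rule that a compound is well-behaved when all its parts are. In $LET_K^+$ a compound can be reliable although one of its parts is not, because of what the parts say. We have one rule of this sort: the result of checking a halting computation is reliable, even if the data used in the check are not.

Equations will be able to say anything about values of grades $1$ and $0$. What is hard to say is that an unreliable value differs from $\nul$. To say it, one has to run a check, and a check has to be started. There are two ways of doing so. One is to use a \emph{key}, a value that only a variable can take. The other is to produce a \emph{certificate}, a term which verifies that the data violate the pigeonhole principle.

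A premise and a conclusion can each use a private variable as the key, but an interpolant needs a certificate. We shall see that every incorrect computation comes with a certificate, and that a correct one does not.

\section{Counter machines and tokens}\label{sec.machines}

\subsection{Correct words}

An \emph{action} is one of the symbols $+_i$, $-_i$, $?_i$, for $i\in\{1,2,3\}$. They stand for incrementing counter $i$, decrementing it (if it is positive), and testing that it is zero.

A \emph{machine} $\mac$ has states $0,\dots,h$, where $h\geq 1$, and finitely many instructions $I=(j,\alpha,j')$. Here $j$ and $j'$ are states, and $\alpha$ is an action on counter $1$ or $2$. The machine \emph{halts} if some sequence of executable instructions leads from state $0$, with both counters at zero, to state $h$. Halting is $\Sigma^0_1$-complete \cite{Min}. We shall store the state in the third counter.

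\begin{definition}
For an instruction $I=(j,\alpha,j')$ let
$$w_I=(-_3)^j\ ?_3\ \alpha\ (+_3)^{j'}, \qquad\text{and let}\qquad w_H=(-_3)^h\ ?_3 .$$
A \emph{program word} is a word $w_{I_1}\cdots w_{I_m}w_H$, with $m\geq0$, given together with this decomposition. It is \emph{correct} if, for each $i$, no prefix contains more occurrences of $-_i$ than of $+_i$, and each $?_i$ is preceded by equally many of both.
\end{definition}

\begin{proposition}\label{prop.halt}
The machine $\mac$ halts if and only if some program word is correct.
\end{proposition}
\begin{proof}
A word is correct iff it can be executed with all counters initially at zero. The block $(-_3)^j\,?_3$ can be executed iff the third counter equals $j$. So the word can be executed iff $I_1,\dots,I_m$ is a computation from state $0$ to state $h$.
\end{proof}

\subsection{Following a single token}

A finite table cannot count, but it can follow one of the objects being counted. There are two \emph{letters}: $\lb$ means that the current action concerns this object, and $\la$ means that it does not.

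\begin{definition}\label{def.token}
The \emph{token} is the partial automaton with set of states $S=\{s_0,\dots,s_4\}$ that reads the actions $?_i$, and the actions $+_i$ and $-_i$ accompanied by a letter, as follows:
\begin{enumerate}
\item[(i)] $+_i$ and $-_i$ with the letter $\la$ leave the state unchanged;
\item[(ii)] $+_i$ with $\lb$ leads from $s_0$ to $s_i$, and fails in any other state;
\item[(iii)] $-_i$ with $\lb$ leads from $s_i$ to $s_4$, and fails in any other state;
\item[(iv)] $?_i$ fails in $s_i$, and leaves any other state unchanged.
\end{enumerate}
A program word is \emph{labelled} if a variable is attached to each occurrence of $+_i$ and $-_i$, repetitions being allowed. An assignment of letters to these variables \emph{accepts} the word if the token, started in $s_0$, reads it without failing.
\end{definition}

\begin{proposition}\label{prop.correct}
Every correct program word has a labelling that is accepted by each assignment giving $\lb$ to one variable and $\la$ to all the others.
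\end{proposition}
\begin{proof}
Give each increment a new variable. Match each $-_i$ with an earlier $+_i$ that is still unmatched, and give it the same variable. This is possible by correctness. Also by correctness, at each $?_i$ all earlier occurrences of $+_i$ are already matched.

Suppose that only $x$ receives $\lb$, and that $x$ labels an occurrence of $+_i$. The token enters $s_i$ there and stays in $s_i$ until the matching $-_i$, or until the end of the word if there is none. No $?_i$ occurs in that interval, so the token never fails.
\end{proof}

\begin{proposition}\label{prop.incorrect}
Let $w$ be an incorrect labelled program word. Then there are $k\geq0$ and lists $y_0,\dots,y_k$ and $x_1,\dots,x_k$ of variables of $w$ such that every assignment accepting $w$ satisfies:
\begin{enumerate}
\item[$(*)$] there is at most one $j$ such that $y_j$ receives $\lb$, and if there is one, then some $x_l$ receives $\lb$.
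\end{enumerate}
\end{proposition}
\begin{proof}
The token never returns to a state it has left. So, in an accepting run, at most one increment and at most one decrement carry the letter $\lb$. Consider the first violation of correctness. There are two cases.

\emph{It is a $-_i$ that ends a prefix with $k$ occurrences of $+_i$ and $k+1$ of $-_i$.} Let the $y_j$ be the labels of these decrements, and the $x_l$ the labels of these increments. If one of the decrements carries $\lb$, the token was in $s_i$ just before it. Hence one of the increments carries $\lb$.

\emph{It is a $?_i$ preceded by $k$ occurrences of $-_i$ and more than $k$ of $+_i$.} Let the $y_j$ be the labels of $k+1$ of these increments, and the $x_l$ the labels of these decrements. If one of the increments carries $\lb$, the token enters $s_i$, and it must leave $s_i$ before the test. Hence one of the decrements carries $\lb$.
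\end{proof}

\section{Propagating reliability: the algebra $\Am$}\label{sec.algebra}

\subsection{Snapshots and operations}

\begin{definition}
There are fourteen \emph{kinds}: $\kt$ and $\kf$; the letters $\la$ and $\lb$; a symbol $\key$; the five states in $S$; and the four \emph{pairs} $[i,j]$ with $i,j\in\{0,1\}$. A \emph{snapshot} is an ordered pair $z=(z_1,z_2)$, where $z_1$ is a kind and $z_2\in\{0,1\}$ is the \emph{grade} of $z$. It is \emph{reliable} if $z_2=1$.

The set $A$ consists of the 28 snapshots and an element $\nul$, which has grade $-1$ and no kind. We put $T=(\kt,1)$ and call $K=(\key,1)$ the \emph{key}. An operation on $A$ is \emph{regular} if the grade of its output is always the least grade of its arguments.
\end{definition}

A regular operation returns $\nul$ iff one of its arguments is $\nul$. To define one, it suffices to give the kind of its output when all the arguments are snapshots. For a snapshot $x$ of kind $\la$ or $\lb$, let $|x|$ be $0$ or $1$, respectively.

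\begin{definition}\label{def.alg}
The algebra $\Am$ has domain $A$ and the constants $T$ and $\nul$. It has the following regular operations, whose output on snapshots has kind $\kf$ in all cases not mentioned:
\begin{enumerate}
\item[(i)] for each snapshot $z$, a \emph{reader} $e_z(x)$, of kind $\kt$ if $x=z$;
\item[(ii)] $x\uparrow y$, of kind $\kt$ unless both $x$ and $y$ have kind $\kt$;
\item[(iii)] $P(y)$, of kind $[\,|y|,0\,]$ if the kind of $y$ is a letter;
\item[(iv)] $Q(c,x,y)$, of kind $[\,i+|y|,\max(j,|x|)\,]$ if $c$ has kind $[i,j]$, the kinds of $x$ and $y$ are letters, and $i+|y|\leq1$;
\item[(v)] $R(c)$, of kind $s_0$ if $c$ has kind $[i,j]$ with $i\leq j$;
\item[(vi)] for each instruction $I$, an operation $I(c,\bar x)$, where $\bar x$ has one entry for each increment and decrement of $w_I$. Its output has kind $s'$ if $c$ has a kind $s\in S$, the kinds of $\bar x$ are letters, and the token goes from $s$ to $s'$ on reading $w_I$ with these letters.
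\end{enumerate}
It also has two operations that are not regular:
\begin{enumerate}
\item[(vii)] $H(c,x_1,\dots,x_h)$. We say that $H$ \emph{succeeds} if $c$ has a kind $s\in S$, the kinds of the $x_j$ are letters, and the token started in $s$ reads $w_H$ with these letters without failing. In that case the output is $T$. Otherwise $H$ behaves as the regular operation whose outputs on snapshots have kind $\kf$;
\item[(viii)] $\op(x)$, which is $(s_0,1)$ if $x=K$, and $\nul$ otherwise.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem.basic}
(1) Every operation returns $\nul$ when one of its arguments is $\nul$.

(2) The value of a closed term is either $\nul$ or reliable.

(3) No operation returns a value of kind $\la$, $\lb$ or $\key$. So a term that takes such a value is a variable.

(4) Let $n\geq1$, and let $W$ be a set of $n$-tuples of snapshots. There is a term $\chi_W(x_1,\dots,x_n)$ defining the regular operation whose output has kind $\kt$ on $W$ and kind $\kf$ on all other tuples of snapshots. Indeed, membership in $W$ is a Boolean function of the kinds of the $e_z(x_j)$. Since $\uparrow$ acts on $\{\kt,\kf\}$ as the Sheffer stroke, it expresses this function, and we may arrange that every $x_j$ occurs.

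When $W$ contains all tuples, we write $J$ for $\chi_W$. Thus the value of $J(x_1,\dots,x_n)$ records just the least grade of its arguments.
\end{remark}

\subsection{Checks and certificates}

Let $w=w_{I_1}\cdots w_{I_m}w_H$ be a labelled program word whose successive blocks carry the tuples of labels $\bar x_1,\dots,\bar x_m,\bar x$. For a term $d$ we define the \emph{check}
$$w[d]=H\big(I_m(\cdots I_1(d,\bar x_1)\cdots,\bar x_m),\bar x\big).$$
An assignment in $A$ \emph{accepts} $w$ if it gives each variable of $w$ a snapshot whose kind is a letter, and these letters accept $w$.

Suppose that $d$ has a value of kind $s_0$ or $\kf$, and that no variable of $w$ has the value $\nul$. Then Definition~\ref{def.alg} gives
\begin{equation}\label{eq.check}
w[d]=\begin{cases}T&\text{if $d$ has kind $s_0$ and $w$ is accepted,}\\ (\kf,g)&\text{otherwise,}\end{cases}
\end{equation}
where $g$ is the least grade of $d$ and the variables of $w$.

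A \emph{certificate} is a term of the form
$$\tau=R\big(Q(\cdots Q(P(y_0),x_1,y_1)\cdots,x_k,y_k)\big),$$
where $k\geq0$ and the $x_l$ and $y_j$ are variables. On snapshots, $\tau$ has kind $s_0$ if the kinds of all its variables are letters and these letters satisfy $(*)$. Otherwise it has kind $\kf$.

\begin{proposition}\label{prop.cert}
Let $w$ be an incorrect labelled program word, and let $r$ be a variable not in $w$. There is a certificate $\tau$, all of whose variables occur in $w$, such that $w[\tau]$ and $w[\op(r)]$ have the same value whenever $r$ has the value $K$.
\end{proposition}
\begin{proof}
Build $\tau$ from the lists of Proposition~\ref{prop.incorrect}. If some variable of $w$ has the value $\nul$, both checks have the value $\nul$. If $w$ is accepted, $\tau$ has kind $s_0$, and both checks have the value $T$ by \eqref{eq.check}. In the remaining case both have the value $(\kf,g)$, where $g$ is the least grade of the variables of $w$. This is because $\op(r)$ is reliable and the grade of $\tau$ is at least $g$.
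\end{proof}

\begin{proposition}\label{prop.shape}
Let $u$ be a term with head $H$, and suppose that this $H$ succeeds under some assignment. Then $u=w[d]$ for a labelled program word $w$ and a term $d$ whose head is not an instruction. Under that assignment the kinds of the variables of $w$ are letters, the kind of $d$ is in $S$, and one of the following holds:
\begin{enumerate}
\item[(a)] $d$ is a variable;
\item[(b)] $d=\op(x)$, for a variable $x$ with value $K$;
\item[(c)] $d$ is a certificate, and the kinds of its variables are letters;
\item[(d)] $d$ is as in (c), except that $P(y_0)$ is replaced by a variable whose kind is a pair.
\end{enumerate}
\end{proposition}
\begin{proof}
Success of $H$ requires a kind in $S$ in the first argument and letters in the others. The same is required for an instruction to return a kind in $S$. By Remark~\ref{rem.basic}(3), those other arguments are variables. Descending through the first arguments we reach $d$.

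Apart from the instructions, only $\op$ and $R$ return kinds in $S$. The first gives (b). The argument of $R$ must have a pair as its kind, and only $P$ and $Q$ return pairs. The same descent then gives (c) or (d).
\end{proof}

\section{Interpolation in $\Am$}\label{sec.interp}

\subsection{When the machine halts}

Let $X$ be a non-empty finite set of variables. For $x\in X$, the \emph{unit assignment} $v_x$ gives $(\lb,0)$ to $x$ and $(\la,0)$ to the other variables of $X$. The \emph{null assignment} gives $\nul$ to every variable of $X$. The next result holds for every machine.

\begin{proposition}\label{prop.null}
An equation over $X$ that holds under all the unit assignments holds under the null assignment.
\end{proposition}
\begin{proof}
We first show that no term over $X$ containing a variable is reliable under all the unit assignments. Suppose that $u$ is a shortest such term.

It is not a variable, since variables receive grade $0$. Its head is not $\op$, since by Remark~\ref{rem.basic}(3) no term takes the value $K$ under a unit assignment. Its head is not regular, since otherwise all its arguments would be reliable under all the $v_x$, and one of them contains a variable. So $u=H(c,u_1,\dots,u_h)$.

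If $u_1$ is not a variable, $H$ never succeeds, and the argument for regular heads applies. So $u_1$ is a variable, and has grade $0$. Since $u$ is reliable, $H$ succeeds under every $v_x$. Write $u=w[d]$ as in Proposition~\ref{prop.shape}; this decomposition depends only on $u$. The kinds of all the variables are letters, so cases (a), (b) and (d) are impossible. Thus $d$ is a certificate, and its lists satisfy $(*)$ under every $v_x$.

Taking $x=y_j$, we see that $y_j$ occurs only once in the list $y_0,\dots,y_k$, and that it occurs in the list $x_1,\dots,x_k$. So a list of length $k$ contains $k+1$ distinct variables, a contradiction.

Now let $u\approx u'$ hold under all the unit assignments. If both sides contain variables, both are $\nul$ under the null assignment. If both are closed, there is nothing to prove. Suppose that $u$ contains a variable and $u'$ is closed. By what we have just shown, $u'$ is not reliable. By Remark~\ref{rem.basic}(2) its value is $\nul$, which is also the value of $u$ under the null assignment.
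\end{proof}

\begin{theorem}[Failure of interpolation]\label{thm.halts}
If $\mac$ halts, then $\Am$ does not have deductive interpolation.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop.halt} and~\ref{prop.correct}, there is a labelled program word $w$ that is accepted by all the unit assignments on its set $X$ of variables. This set is non-empty because $h\geq1$. Take distinct variables $p,r\notin X$. We claim that
\begin{equation}\label{eq.witness}
w[\op(p)]\approx T\ \models_{\Am}\ w[\op(r)]\approx J(\op(r)).
\end{equation}
If the premise holds, then $p$ has the value $K$ and, by \eqref{eq.check}, $w$ is accepted. If $r$ has the value $K$, both sides of the conclusion are then $T$. If it does not, both are $\nul$. This proves \eqref{eq.witness}.

Suppose that $\Pi$ is an interpolant, so that its variables lie in $X$. Each unit assignment, extended by $p\mapsto K$, satisfies the premise, and hence satisfies $\Pi$. By Proposition~\ref{prop.null}, the null assignment satisfies $\Pi$. Extended by $r\mapsto K$, it must then satisfy the conclusion. But it gives $\nul$ to the left side and $T$ to the right side.
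\end{proof}

\subsection{When the machine does not halt}

In this case we can eliminate universal quantifiers from equations. Let $X$ and $Y$ be disjoint finite sets of variables, and let $a:Y\to A$. Define $a':Y\to A$ by
$$a'(r)=\begin{cases}a(r)&\text{if }a(r)\in\{K,\nul\},\\ T&\text{otherwise.}\end{cases}$$
The role of $a'$ is to expose the grades of the terms in $X$ that occur on each side of an equation.

\begin{proposition}\label{prop.elim}
Suppose that $\mac$ does not halt. Let $\varepsilon$ be an equation over $X\cup Y$, and let $a:Y\to A$. There is a set $\Pi_a$ of two equations over $X$ such that, for every $v:X\to A$:
\begin{enumerate}
\item[(1)] if $v\cup a$ and $v\cup a'$ both satisfy $\varepsilon$, then $v$ satisfies $\Pi_a$;
\item[(2)] if $v$ satisfies $\Pi_a$, then $v\cup a$ satisfies $\varepsilon$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first rewrite the two sides of $\varepsilon$ in three steps.
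\begin{enumerate}
\item[(i)] Replace each $r\in Y$ with $a(r)=\nul$ by the constant $\nul$.
\item[(ii)] Replace by $\nul$ each subterm $\op(t)$ containing a variable of $Y$, unless $t$ is a variable $r\in Y$ with $a(r)=K$.
\item[(iii)] Replace each subterm $w[\op(r)]$, where $r\in Y$ and the labels of $w$ lie in $X$, by $w[\tau]$, with $\tau$ as in Proposition~\ref{prop.cert}.
\end{enumerate}
Step (iii) is possible because, by Proposition~\ref{prop.halt}, every program word is incorrect. It creates no new subterm of the form being replaced.

No step changes the value of a side under $v\cup a$ or under $v\cup a'$, for any $v$. For (ii) this follows from Remark~\ref{rem.basic}(3) and the fact that $a(r)=K$ iff $a'(r)=K$. For (iii) it follows from Proposition~\ref{prop.cert}, since $a(r)=a'(r)=K$ after step (ii).

Let $u\approx u'$ be the resulting equation. The \emph{leaves} of a term are the maximal occurrences in it of subterms with no variable of $Y$. Let $L$ and $L'$ be the lists of leaves of $u$ and $u'$.

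\medskip\noindent
\emph{Claim.} Under $v\cup a'$, the grade of $u$ is the least grade in the list $(T,L)$, and the grade of $u'$ is the least grade in $(T,L')$.
\medskip

The variables of $Y$ that remain have the value $K$ or $T$, so they are reliable. The remaining subterms $\op(r)$ with $r\in Y$ are reliable too, and $\op$ occurs nowhere else outside the leaves. The Claim therefore follows by induction, provided that no subterm with head $H$ containing a variable of $Y$ succeeds under $v\cup a'$.

Suppose that one does, and write it as $w[d]$ by Proposition~\ref{prop.shape}. The variables of $Y$ have kind $\key$ or $\kt$. So none of them is a label of $w$, and none occurs in $d$ in cases (a), (c) and (d). Hence $d=\op(r)$ with $r\in Y$. But such subterms were removed in step (iii). This proves the Claim.

Let $W$ be the set of tuples of snapshots $(T,\bar z,\bar z')$ such that $u$ and $u'$ are equal when their leaves are given the values $\bar z$ and $\bar z'$, and the variables of $Y$ are given the values $a$. Let $\Pi_a$ consist of the equations
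\begin{align}
J(T,L)&\approx J(T,L'),\label{eq.grades}\\
\chi_W(T,L,L')&\approx J(T,L,L').\label{eq.read}
\end{align}

For (1), if $v\cup a'$ satisfies $\varepsilon$, then $v$ satisfies \eqref{eq.grades} by the Claim. Suppose that $v\cup a$ satisfies $\varepsilon$. If some leaf has the value $\nul$, both sides of \eqref{eq.read} are $\nul$. Otherwise the tuple of values lies in $W$, and again \eqref{eq.read} holds.

For (2), let $v$ satisfy $\Pi_a$. If some leaf has the value $\nul$, then by \eqref{eq.grades} each of $u$ and $u'$ has such a leaf. So both are $\nul$ under $v\cup a$. If no leaf has the value $\nul$, then \eqref{eq.read} says that the tuple of values lies in $W$. So $v\cup a$ satisfies $u\approx u'$.
\end{proof}

\begin{theorem}[Elimination of universal quantifiers]\label{thm.runs}
Suppose that $\mac$ does not halt. For every equation $\varepsilon$ over $X\cup Y$ there is a finite set $\Pi$ of equations over $X$ such that, for all $v:X\to A$,
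$$v \text{ satisfies } \Pi\quad\text{iff}\quad v\cup a\text{ satisfies }\varepsilon\text{ for every }a:Y\to A.$$
Consequently, $\Am$ has deductive interpolation.
\end{theorem}
\begin{proof}
Let $\Pi$ be the union of the sets $\Pi_a$ of Proposition~\ref{prop.elim}. Items (1) and (2) give the equivalence.

Now let $\Sigma\models_{\Am}\varepsilon$. Let $X$ be the set of variables of $\varepsilon$ that occur in $\Sigma$, and $Y$ the set of its other variables. An assignment satisfying $\Sigma$ still does so when it is changed on $Y$. Hence $\Sigma\models_{\Am}\Pi$. Clearly $\Pi\models_{\Am}\varepsilon$.
\end{proof}

\subsection{The decision problem}

\begin{theorem}[Undecidability of deductive interpolation]\label{thm.main}
The set of finite algebras with deductive interpolation is $\Pi^0_1$-complete. This remains true for algebras with exactly 29 elements.
\end{theorem}
\begin{proof}
The tables of $\Am$ are computable from $\mac$. By Theorems~\ref{thm.halts} and~\ref{thm.runs}, $\Am$ has deductive interpolation iff $\mac$ does not halt. This gives hardness.

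For the upper bound, the consequence relation of a finite algebra is finitary, so it suffices to consider finite $\Sigma$. Given $\Sigma$ and $\varepsilon$, we can compute the finitely many term operations in their common variables. We can then decide whether the equations between them that follow from $\Sigma$ entail $\varepsilon$. Thus failure of interpolation is recursively enumerable.
\end{proof}

A subset of a finite power of an algebra is \emph{algebraic} if it is the set of solutions of a system of equations. Clones with the same algebraic sets are called algebraically equivalent (see Pinus \cite{Pin}).

\begin{corollary}
It is undecidable whether two algebras on the same 29-element set have the same algebraic sets, even if the second is obtained from the first by adding one constant.
\end{corollary}
\begin{proof}
Compare $\Am$ with its expansion by the constant $K$. Suppose that $\mac$ does not halt. Apply Proposition~\ref{prop.elim} with $Y=\{r\}$ and $a(r)=K$, so that $a'=a$. It shows that each equation of the expansion is equivalent to two equations of $\Am$.

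Suppose that $\mac$ halts, and take $w$ as in Theorem~\ref{thm.halts}. The solutions of $w[\op(K)]\approx T$ include the unit assignments, but not the null assignment. By Proposition~\ref{prop.null}, they do not form an algebraic set of $\Am$.
\end{proof}

\section{From equations to formulas: the logic of $\Mm$}\label{sec.logic}

Call a matrix \emph{conjunctive} if it has a designated constant $\top$, an undesignated constant $\bot$, and a connective $\land$ whose output is designated iff both arguments are. In such a finite matrix, a set of formulas in finitely many variables is equivalent to a single formula. So it makes no difference whether premises and interpolants are formulas or sets of formulas.

\begin{definition}
The matrix $\Mm$ has domain $A\cup\{\mathbf 1\}$, and $\mathbf 1$ is its only designated value. Let $\pi(\mathbf 1)=\nul$, and let $\pi(z)=z$ for $z\in A$. The connectives are:
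\begin{enumerate}
\item[(i)] each operation $f$ of $\Am$, interpreted as $f(\pi(x_1),\dots,\pi(x_n))$;
\item[(ii)] $\top=\mathbf 1$ and $\bot=\nul$;
\item[(iii)] $x\land y$, which is $\mathbf 1$ if $x=y=\mathbf 1$, and $\nul$ otherwise;
\item[(iv)] $x\equiv y$, which is $\mathbf 1$ if $\pi(x)=\pi(y)$, and $\nul$ otherwise.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop.nf}
Every formula is equivalent in $\Mm$ to a conjunction, with no new variables, of formulas of the following forms: $\top$, $\bot$, a variable, or $u\equiv u'$ with $u$ and $u'$ terms of $\Am$. A valuation $v$ designates $u\equiv u'$ iff $\pi\circ v$ satisfies $u\approx u'$ in $\Am$.
\end{proposition}
\begin{proof}
Split the formula into conjuncts whose head is not $\land$. A conjunct whose head is an operation of $\Am$ is never designated, so it can be replaced by $\bot$. In a conjunct $\varphi\equiv\psi$, each maximal subformula of $\varphi$ or $\psi$ with head $\top$, $\bot$, $\land$ or $\equiv$ takes only values that $\pi$ sends to $\nul$. It can therefore be replaced by the constant $\nul$. The last assertion follows by induction on $u$ and $u'$.
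\end{proof}

\begin{theorem}[Undecidability of Craig interpolation]\label{thm.logic}
The logic of $\Mm$ has Craig interpolation if and only if $\mac$ does not halt. Hence the set of finite matrices whose logic has Craig interpolation is $\Pi^0_1$-complete. This remains true for conjunctive matrices with 30 values, one of them designated.
\end{theorem}
\begin{proof}
Suppose that $\mac$ halts. Writing $\equiv$ for $\approx$ in \eqref{eq.witness} gives an entailment of $\Mm$. An interpolant would be designated under all the unit assignments. So its normal form, given by Proposition~\ref{prop.nf}, would have neither $\bot$ nor a variable as a conjunct. By Proposition~\ref{prop.null}, it would be designated under the null assignment. This is impossible, as in Theorem~\ref{thm.halts}.

Suppose that $\mac$ does not halt. Let $\varphi\vdash_{\Mm}\psi$, and let $X$ be the set of common variables. In the normal form of $\psi$, replace by $\bot$ each conjunct that is a variable outside $X$. Replace each conjunct $u\equiv u'$ by the conjunction corresponding to the set $\Pi$ that Theorem~\ref{thm.runs} gives for $u\approx u'$. The result is a formula $\theta$ over $X$. A valuation designates $\theta$ iff all valuations that agree with it on $X$ designate $\psi$. So $\theta$ is an interpolant.

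The upper bound is proved as in Theorem~\ref{thm.main}.
\end{proof}

\subsection{Adding a disjunction}

A conjunctive matrix is \emph{disjunctive} if it also has a connective $\lor$ whose output is designated iff at least one argument is. For these matrices a short argument, along the lines of Maksimova's amalgamation method, gives a decision procedure. No lattice order on the values is needed.

For assignments $u$ and $v$ and a finite set of variables $X$, write $u\preceq_X v$ if every formula over $X$ designated by $u$ is designated by $v$. Equivalently, the pairs $(u(x),v(x))$, for $x\in X$, generate a subalgebra of the square that contains no pair with a designated first entry and an undesignated second entry. So the relation depends only on this set of pairs, and it is decidable in polynomial time from the tables.

\begin{theorem}[Decidability with a disjunction]\label{thm.disj}
Let $\mathcal M$ be a disjunctive matrix with $n$ values. Its logic has Craig interpolation iff the following holds for all pairwise disjoint sets of variables $X,Y,Z$ with $|X|\leq n^2$ and $|Y|,|Z|\leq n$:
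\begin{enumerate}
\item[$(\dagger)$] for all $u$ on $X\cup Y$ and $u'$ on $X\cup Z$ with $u\preceq_X u'$, there is $v$ on $X\cup Y\cup Z$ such that $u\preceq_{X\cup Y}v$ and $v\preceq_{X\cup Z}u'$.
\end{enumerate}
In particular, interpolation for disjunctive matrices is in $\Pi^p_2$.
\end{theorem}
\begin{proof}
There are finitely many formulas over a finite set of variables, up to equivalence. So the conjunctions and disjunctions below are finite.

Assume interpolation, and let $u\preceq_X u'$. Let $\varphi$ be the conjunction of the formulas over $X\cup Y$ designated by $u$. Let $\psi$ be the disjunction of the formulas over $X\cup Z$ not designated by $u'$. If $\varphi\vdash_{\mathcal M}\psi$, an interpolant would be designated by $u$, hence by $u'$, and $u'$ would designate $\psi$. This is impossible. So some $v$ designates $\varphi$ and not $\psi$, and this $v$ witnesses $(\dagger)$.

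Conversely, assume $(\dagger)$ within the stated bounds. Then it holds for all finite sets. Indeed, identify the variables of $X$ that have the same pair of values under $u$ and $u'$, those of $Y$ with the same value under $u$, and those of $Z$ with the same value under $u'$. A witness for the smaller instance, composed with the identification, is a witness for the original one, since the relevant sets of pairs are unchanged.

Now let $\varphi\vdash_{\mathcal M}\psi$. Let $X$ be the set of common variables, and let $Y$ and $Z$ consist of the other variables of $\varphi$ and of $\psi$. Let $\theta$ be the conjunction of the consequences of $\varphi$ over $X$. Suppose that $u'$ designates $\theta$, and let $\eta$ be the disjunction of the formulas over $X$ that $u'$ does not designate. Then $\eta$ is not a consequence of $\varphi$, so some $u$ designates $\varphi$ and not $\eta$. Thus $u\preceq_X u'$. The $v$ given by $(\dagger)$ designates $\varphi$, hence $\psi$, and so $u'$ designates $\psi$. Therefore $\theta$ is an interpolant.

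Finally, the bounded condition has the form $\forall\exists$, with objects of polynomial size and a polynomial-time test.
\end{proof}

\begin{remark}
(1) The six-valued matrix of $LET_K^+$, with constants for its top and bottom values, is disjunctive. The formulas $p$, $\neg p$ and ${\circ}p$ read the three coordinates of a snapshot, and $\varphi\to\bot$ is designated iff $\varphi$ is not \cite{CR}. So $u\preceq_X u'$ holds only when $u$ and $u'$ agree on $X$, and $v=u\cup u'$ witnesses $(\dagger)$. Thus this logic has Craig interpolation.

(2) The proof of Theorem~\ref{thm.disj} shows why a disjunction matters. With one, the failure of an interpolant is detected by a single valuation $u$. In Theorem~\ref{thm.halts} we used one unit assignment for each increment in the halting computation.

(3) Theorem~\ref{thm.main} concerns the quasivariety generated by a finite algebra. It does not settle the corresponding problem for the generated variety, nor the decidability of the amalgamation property. We also leave open whether Theorem~\ref{thm.logic} holds for algebraizable logics, and what the least number of values is for which it holds.
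\end{remark}

\end{document}
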